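# Exact Wasserstein rates in the small-time stable domain of attraction via a feedback coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the $L^q$-Wasserstein distance on path space, $q\le1$, between a multivariate Lévy process rescaled in small time and its $\alpha$-stable limit. The results cover normal attraction, including $\alpha=1$, and non-normal attraction with a regular normalising function. They close the gaps between the upper and lower bounds of González Cázares, Kramer-Bang and Mijatović. The rate has a phase transition in $q$, below which neither earlier bound is sharp. The upper bounds come from a coupling in which the jumps are steered so that small errors cannot accumulate. The lower bounds come from bounded test functionals of many short increments.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ whose rescalings $X^t=(X_{st}/g(t))_{s\in[0,1]}$ converge, as $t\downarrow0$, to an $\alpha$-stable process $Z$. Write $g(t)=t^{1/\alpha}G(t)$ with $G$ slowly varying. González Cázares, Kramer-Bang and Mijatović [6] measured the speed of this convergence by
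$$
\mathcal W_q(X^t,Z)=\inf\mathbb E\|X^t-Z\|^q,\qquad q\in(0,1]\cap(0,\alpha),
$$
where $\|\cdot\|$ is the uniform norm on $[0,1]$ and the infimum runs over all couplings. In the main theorems of [6], the upper and lower bounds match when $q=1$, and under normal attraction when $\alpha<1$. In all other cases they differ by a power, and no upper bound is given for $\alpha=1$. This paper finds the true order in these cases.

### 1.1. Summary of the results

In the table, $p$ is the order to which the Lévy measures of $X$ and $Z$ agree at the origin, $b$ is the drift of $X$ relative to $Z$, and $L(t)=t|G'(t)|/G(t)$. We assume that $Z$ does not live in a proper subspace and that $X$ and $Z$ differ in law.

| Regime | Lower bound [6] | Upper bound [6] | Exact order |
|---|---|---|---|
| normal, $\alpha>1$, $b\neq0$ | $t^{1-q/\alpha}$ | $t^{q(1-1/\alpha)}$ | $t^{(1-1/\alpha)\min\{1,\,q(2+\alpha)/(2-\alpha)\}}$ |
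| normal, $\alpha>1$, $b=0$, $p>\alpha-q$ | $t^{1-q/\alpha}$ | $t^{q(1-1/\alpha)}$ | $t^{1-q/\alpha}$ |
| normal, $\alpha=1$, $p\ge1$ | $t^{1-q}$ | none | $t^{1-q}$ |
| non-normal, $q>\alpha/(2+\alpha)$ | $L(t)$ | $L(t)^q$ | $L(t)$ |
| non-normal, $q<\alpha/(2+\alpha)$ | $L(t)$ | $L(t)^q$ | $\big(L(t)\log\frac1{L(t)}\big)^{q(2+\alpha)/\alpha}$ |

Extra logarithms appear at the critical values of $q$. The last row uses the mild condition (2.5) below; without it the order is given by an explicit integral. The non-normal lower bounds of [6] concern the larger of the distances at times $t$ and $2t$, whereas ours hold at every small $t$.

### 1.2. A heuristic account of the coupling

Suppose that the jumps of size about $x$, of which there are about $x^{-\alpha}$, are perturbed by a relative amount $\varepsilon$. In total variation the perturbation has size $\varepsilon x^{-\alpha/2}$. Moving the jumps instead produces errors of size $\varepsilon x$, which add up to $\varepsilon x^{1-\alpha/2}$ in a coupling with independent increments.

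We prevent this accumulation. Each time a suitable jump occurs, we alter it so as to pull the two paths together. The paths then stay within distance of order $\varepsilon x$, and the change of law caused by the steering is again of order $\varepsilon x^{-\alpha/2}$. The ratio $x^{1+\alpha/2}$ of these two costs is the resolution at which jumps of size $x$ become visible. This is the origin of the exponent $2+\alpha$.

### 1.3. Comparison with the literature

The closest work is [6], whose setting, thinning estimate and radial rearrangement of jumps we use. Its two couplings were extended to Lévy-driven SDEs in [5]. Optimal couplings within the Markovian or immersion classes, for fixed-time costs, are studied in [9, 11]. Wasserstein distances between marginals are studied in [1, 12]. We know of no work that obtains the exponents in the first or last row of the table.

Several tools are borrowed:

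- Steering a process and paying for the control by Girsanov's theorem is the generalised coupling method of [7, 10].
- Perturbing jump sizes predictably goes back to Bismut [4].
- Lemma 3.1 is the dual form of the classical fact that Hölder functions interpolate between bounded and Lipschitz functions [2].
- The product in Proposition 5.1 is the device used by McLeish [13] for the martingale central limit theorem.

The new ingredient is a cutoff on the jump sizes that shrinks as the paths approach a prescribed distance. It keeps the error bounded almost surely, with no logarithmic loss.

### 1.4. Organisation of the article

Section 2 states the results and Section 3 constructs the coupling. Sections 4 and 5 give the upper and lower bounds, and Section 6 combines them. Section 7 discusses what remains open.

## 2. Assumptions and main results

Throughout, $\alpha\in(0,2)$, $q\in(0,1]\cap(0,\alpha)$ and $\mathbb E|X_1|^q<\infty$. Using polar coordinates $w=rv$, we let $Z$ be strictly $\alpha$-stable with Lévy measure
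$$
\nu(dr,dv)=r^{-1-\alpha}\,dr\,\lambda(dv),
$$
where $\lambda$ is a finite measure on the unit sphere whose support spans $\mathbb R^d$.

For a Lévy process $Y$, we denote by $\nu_Y$ its Lévy measure, by $\gamma_Y$ its drift for the truncation $1_{\{|w|<1\}}$, and by $\psi_Y$ its exponent, so that $\mathbb Ee^{i\langle u,Y_s\rangle}=e^{s\psi_Y(u)}$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants independent of $t$, for all small $t$. We set $\tau=t^{1/\alpha}$.

All rates come from one functional. For $\varepsilon:(0,1]\to(0,\infty)$, let
$$
I_q(\varepsilon)=\int_0^1x^{q(1+\alpha/2)}\min\{1,x^{-\alpha/2}\varepsilon(x)\}\frac{dx}x,
\qquad p_q=\frac{\alpha-q(2+\alpha)}2 .
$$
Splitting the integral where the two terms of the minimum agree gives, for $\beta<\alpha/2$ and $\eta\downarrow0$,
$$
I_q(\eta x^\beta)\asymp
\begin{cases}\eta,&\beta>p_q,\\ \eta\log(1/\eta),&\beta=p_q,\\ \eta^{q(2+\alpha)/(\alpha-2\beta)},&\beta<p_q.\end{cases}\tag{2.1}
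$$

### 2.1. Stable domain of normal attraction

Here $g(t)=\tau$. The following hypothesis is Assumption (T) of [6].

**Assumption (T).** $X$ has no Gaussian part and $\nu_X=(1+f)\nu+\nu^{\mathrm d}$. The measure $\nu^{\mathrm d}$ is finite, $f\ge-1$, and $|f(w)|\le K(1\wedge|w|^p)$ for some $K,p>0$.

If $p>\alpha-1$, the *relative drift*
$$
b=\gamma_X-\gamma_Z-\int_{|w|<1}w\,(\nu_X-\nu)(dw)
$$
is well defined, and
$$
\psi_X(u)-\psi_Z(u)=i\langle b,u\rangle+\int(e^{i\langle u,w\rangle}-1)(\nu_X-\nu)(dw).\tag{2.2}
$$
If $p<\alpha-1$, we put $b=0$.

By (2.2) and dominated convergence, $t(\psi_X-\psi_Z)(u/\tau)=i\tau^{\alpha-1}\langle b,u\rangle+o(1)$. So for $\alpha\le1$, convergence of $X^t$ to $Z$ forces $b=0$.

Define $\Psi(r)=\sup_{|u|\le r}|\psi_X(u)-\psi_Z(u)|$ and
$$
A_p(t)=\begin{cases}t^{p/\alpha},&p>p_q,\\ t^{p/\alpha}\log\frac1t,&p=p_q,\\ t^{\frac{pq(2+\alpha)}{\alpha(\alpha-2p)}},&p<p_q,\end{cases}
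\qquad
R_p(t)=\begin{cases}t^{1-q/\alpha},&p>\alpha-q,\\ t^{p/\alpha}\log\frac1t,&p=\alpha-q,\\ A_p(t),&p<\alpha-q.\end{cases}
$$

**Theorem 2.1.** *Let $\alpha\in(0,2)$, let (T) hold with $p\ne\alpha-1$, and suppose $X_t/t^{1/\alpha}\to Z_1$ in law.*

*(a) If $b\neq0$, so that $\alpha>1$, then*
$$
\mathcal W_q(X^t,Z)\asymp A_{\alpha-1}(t)=
\begin{cases}t^{1-1/\alpha},&q>\frac{2-\alpha}{2+\alpha},\\[2pt] t^{1-1/\alpha}\log\frac1t,&q=\frac{2-\alpha}{2+\alpha},\\[2pt] t^{(1-1/\alpha)q(2+\alpha)/(2-\alpha)},&q<\frac{2-\alpha}{2+\alpha}.\end{cases}
$$

*(b) If $b=0$, then $\mathcal W_q(X^t,Z)\lesssim R_p(t)$. Moreover, $\mathcal W_q(X^t,Z)\asymp R_p(t)$ in each of the following cases:*

- *$p>\alpha-q$, and $X$ and $Z$ differ in law;*
- *$p\le\alpha-q$, and $\liminf_{r\to\infty}r^{p-\alpha}\Psi(r)>0$.*

**Remark 2.2.** (i) The condition on $\Psi$ says that $p$ is the true order of the perturbation. It holds if, near the origin, $f$ has constant sign and $|f(w)|\ge c|w|^p$. To see this, take real parts in the Lévy–Khintchine formula.

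(ii) The spanning condition on $\lambda$ is needed in (a). If $b$ has a nonzero component $b^\perp$ orthogonal to the support of $\lambda$, the corresponding component of $X^t_1$ equals $t^{1-1/\alpha}b^\perp$ with probability $1-O(t)$. The distance is then at least of order $t^{q(1-1/\alpha)}$.

**Example 2.3.** Exponentially tempered stable processes have $f(w)=e^{-|w|}-1$ and $p=1$. If $\alpha>1$ and $b=0$, the rate is $t^{1/\alpha}$, $t^{1/\alpha}\log(1/t)$ or $t^{1-q/\alpha}$, according as $q<\alpha-1$, $q=\alpha-1$ or $q>\alpha-1$.

A centred, spectrally positive example has $b\neq0$. For $\alpha=3/2$ its rate is $t^{1/3}$ when $q>1/7$ and $t^{7q/3}$ when $q<1/7$. The bounds of [6] are $t^{1-2q/3}$ from below and $t^{q/3}$ from above.

### 2.2. Stable domain of non-normal attraction

Now $g(t)=t^{1/\alpha}G(t)$ and $\alpha\ne1$.

**Assumption (G).** Near $0$, the function $G$ is $C^1$, and both $G$ and $|\widetilde G|$ are positive and slowly varying, where $\widetilde G(t)=tG'(t)$. The process $X$ has no Gaussian part, and has zero natural drift if $\alpha<1$. Its Lévy measure is the sum of a finite measure $\nu^{\mathrm d}$ and the image of $\nu|_{\{r<r_0\}}$ under
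$$
(r,v)\mapsto r\,G(\kappa r^\alpha)(1+h(r,v))\,v,\qquad |h(r,v)|\le Kr^p,
$$
for some $r_0,\kappa,K,p>0$ and a measurable function $h$.

The hypotheses of [6, Cor. 2.6(a)] imply (G), by the formula for the inverse radial tail in [6, Lem. 4.9]. Put
$$
L(t)=\frac{|\widetilde G(t)|}{G(t)},\qquad 
\varepsilon_t(x)=L(t)+\Big|\frac{G(tx^\alpha)}{G(t)}-1\Big|,\quad x\in(0,1].\tag{2.3}
$$
The function $L$ is slowly varying. It tends to $0$ because $(G(2t)-G(t))/\widetilde G(t)\to\log 2$.

**Theorem 2.4.** *Let $\alpha\in(0,2)\setminus\{1\}$ and let (G) hold. Then*
$$
\mathcal W_q(X^t,Z)\asymp I_q(\varepsilon_t).\tag{2.4}
$$

*(a) If $q>\alpha/(2+\alpha)$, then $\mathcal W_q(X^t,Z)\asymp L(t)$.*

*(b) If $q\le\alpha/(2+\alpha)$, then $\mathcal W_q(X^t,Z)=L(t)^{q(2+\alpha)/\alpha+o(1)}$. If in addition*
$$
|\widetilde G(tz)|\asymp|\widetilde G(t)|\quad\text{uniformly in }z\in[L(t)^2,1],\tag{2.5}
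$$
*then*
$$
\mathcal W_q(X^t,Z)\asymp\begin{cases}L(t)\log^2(1/L(t)),&q=\alpha/(2+\alpha),\\ \big(L(t)\log(1/L(t))\big)^{q(2+\alpha)/\alpha},&q<\alpha/(2+\alpha).\end{cases}
$$

*(c) For every admissible $q$, the marginals satisfy $\mathcal W_q(X_1^t,Z_1)\gtrsim L(t)$.*

Part (c) proves, under (G), the single-time lower bound conjectured in [6, Rem. 2.7(VI)].

**Example 2.5.** For $G(t)=(\log\frac1t)^a$ with $a\ne0$, we have $L(t)=|a|/\log\frac1t$, and (2.5) holds. For every $q>\alpha/(2+\alpha)$ the distance is of order $1/\log\frac1t$. The upper bound of [6] is $(\log\frac1t)^{-q}$.

## 3. A feedback coupling of Lévy processes

### 3.1. Decomposition over scales

For $\delta>0$, let
$$
D_\delta(Y,Z)=\inf\mathbb E\min\{1,\|Y-Z\|/\delta\},
$$
the infimum being over couplings. This is a metric on path laws. It is non-increasing in $\delta$ and bounded by the total variation distance $d_{\rm TV}$. It also satisfies $\mathcal W_q\ge\delta^qD_\delta$.

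**Lemma 3.1.** *Let $q\in(0,1)$. For Lévy processes $Y,Z$ with finite $q$-th moments,*
$$
\mathcal W_q(Y,Z)\asymp\int_0^\infty\delta^{q-1}D_\delta(Y,Z)\,d\delta,
$$
*with constants depending only on $q$.*

The proof is in Appendix A. The lemma allows a different coupling to be used at each scale.

We also use the thinning bound of [6, Prop. 3.2]. Suppose $Y_1$ and $Y_2$ are obtained by adding, to the same Lévy process, independent driftless compound Poisson processes with Lévy measures $\Pi_1$ and $\Pi_2$. Sharing the jumps with intensity $\Pi_1\wedge\Pi_2$ gives
$$
\mathcal W_q(Y_1,Y_2)\le\int|w|^q\,|\Pi_1-\Pi_2|(dw).\tag{3.1}
$$

### 3.2. Radial perturbations

Let $N$ be the Poisson measure of the jumps of $Z$, with intensity $ds\,\nu(dr,dv)$, and let $\widetilde N$ be its compensated version. Integrals against $N$ and $\widetilde N$ are regarded as processes on $[0,1]$.

Set $\gamma_0=\alpha(2-\alpha)/8\le1/8$. We call $\varepsilon:(0,1]\to(0,\infty)$ a *gauge* if, for some $K_0\ge1$ and $\beta\in[0,\alpha/2)$,
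$$
\varepsilon(r)\le K_0\,\varepsilon(x)\max\{(x/r)^{\gamma_0},(r/x)^\beta\},\qquad r,x\in(0,1].
$$
We call $Y$ an *$\varepsilon$-perturbation* of $Z$ if
$$
Y_s=Z_s+ms+\int_0^s\!\!\int\xi(r,v)\,v\,d\widetilde N,
$$
where $m\in\mathbb R^d$ and $\xi$ is measurable, locally Lipschitz in $r>0$, zero for $r\ge1$, and satisfies
$$
|\xi(r,v)|\le\varepsilon(r)r,\qquad|\partial_r\xi(r,v)|\le\varepsilon(r),\qquad|m(y)|\le\varepsilon(y)y^{1-\alpha}\tag{3.2}
$$
for $r,y\in(0,1]$. Here $m(y)=m-\int_{r\ge y}\xi v\,d\nu$, and bounds on derivatives are meant almost everywhere. In the rest of this section, constants depend only on $\alpha,\lambda,K_0,\beta,q$.

**Proposition 3.2.** *There is $c>0$ with the following property. Let $\varepsilon$ be a gauge, let $Y$ be an $\varepsilon$-perturbation of $Z$, and let $x\in(0,1]$ satisfy $\varepsilon(x)x^{-\alpha/2}\le c$. Then there is a process $Y'$ on the same probability space such that*
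$$
\mathbb E\|Y-Y'\|\lesssim\varepsilon(x)x,\qquad d_{\rm TV}(Y',Z)\lesssim\varepsilon(x)x^{-\alpha/2}.
$$

*Proof.* Write
$$
\epsilon=\varepsilon(x),\qquad \omega(r)=\epsilon\max\{(x/r)^{\gamma_0},(r/x)^\beta\},\qquad y_0=x^{4/(2-\alpha)}\le x .
$$
Then $\varepsilon\lesssim\omega$ on $(0,1]$. By the choice of $\gamma_0$,
$$
\omega(r)\lesssim\epsilon x^{-\alpha/2}\le c,\qquad r\in[y_0/4,2].\tag{3.3}
$$

**Step 1: truncations with a common mean.** Let $\theta$ be the function equal to $0$ on $[0,\frac12]$, equal to $1$ on $[1,\infty)$, and linear in between. Let $\chi$ be the tent function of height $1$ supported on $[\frac12,1]$. The matrix $\Gamma=\int\chi(r)vv^\top d\nu$ is positive definite, and $\int\chi(r/y)vv^\top d\nu=y^{-\alpha}\Gamma$.

For $y\in(0,x]$, define
$$
a_y=y^\alpha\Gamma^{-1}\Big(m(y)-\int_{r<y}\theta(r/y)\,\xi v\,d\nu\Big),\qquad
\xi_y(r,v)=\theta(r/y)\xi(r,v)+\chi(r/y)\langle a_y,v\rangle .
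$$
By (3.2), $|a_y|\lesssim\omega(y)y$. The function $\xi_y$ vanishes for $r\le y/2$, equals $\xi$ for $r\ge y$, and satisfies
$$
|\xi_y|\lesssim\omega(r)r,\qquad|\partial_r\xi_y|\lesssim\omega(r),\qquad\int\xi_yv\,d\nu=m.\tag{3.4}
$$
Let $Y^0=Z+\int\xi_{y_0}v\,dN$. By (3.4), $Y-Y^0=\int(\xi-\xi_{y_0})v\,d\widetilde N$. Doob's inequality and $2\gamma_0\le(2-\alpha)/2$ give
$$
\mathbb E\|Y-Y^0\|^2\lesssim\int_0^{y_0}\omega(r)^2r^{1-\alpha}dr\lesssim\epsilon^2y_0^{2-\alpha-2\gamma_0}\le\epsilon^2x^2.\tag{3.5}
$$

**Step 2: the feedback.** Let $B=M\epsilon x$, where the constant $M$ is chosen below. To a point $U$ of the open unit ball we attach
$$
\rho=1-|U|^2,\qquad y=x\rho^{1/(1-\gamma_0)},\qquad\text{so that}\quad\omega(y)y=\epsilon x\rho,
$$
and the displacement
$$
\zeta_U(r,v)=\xi_{y\vee y_0}(r,v)+B\rho\,\chi\big(r/(2y)\big)\langle U,v\rangle .
$$
We define $Y'$ and the normalised error $(U_s)$ together by
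$$
Y'=Z+\int\zeta_{U_{s-}}v\,dN,\qquad U_s=(Y^0_s-Y'_s)/B .
$$
Thus $U_0=0$, and at an atom $(r,v)$ of $N$ the state $U$ changes in one of two ways.

- **Noise**, when $r<y$. The state becomes $U+H$, where $H=(\xi_{y_0}-\xi_{y\vee y_0})v/B$. This vanishes if $y\le y_0$.
- **Feedback**, when $y\le r\le2y$. The state becomes $U-\rho\chi(r/(2y))\langle U,v\rangle v$.

By (3.4), there is $C_1\ge1$, independent of $M$, such that
$$
\int H\,d\nu=0,\qquad|H|\le C_1\rho/M,\qquad\int|H|^2d\nu\le C_1\rho^2M^{-2}y^{-\alpha}.\tag{3.6}
$$
Take $M\ge6C_1$. A noise jump replaces $\rho$ by $\rho(1-z)$, where
$$
z=\frac{2\langle U,H\rangle+|H|^2}{\rho},\qquad|z|\le\frac{3|H|}\rho\le\frac12 .
$$
Since $0\le\rho\chi\le1$, a feedback jump replaces $\rho$ by at least $\rho(1+z')$, where $z'=\chi(r/(2y))\langle U,v\rangle^2\in[0,1]$.

So $y$ can decrease only when $y>y_0$, and then by a factor of at most $4$. It therefore stays above $y_0/4$. Consequently $U$ is well defined, by recursion over the finitely many atoms with $r>y_0/4$, and it stays in a compact subset of the open unit ball. In particular $\|Y^0-Y'\|\le B$ almost surely. Together with (3.5), this gives the first bound of the proposition once $M$ is fixed.

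**Step 3: a Lyapunov estimate.** The process $U$ is a Markov jump process with bounded rates; let $\mathcal L$ be its generator. Put $\Phi(U)=1/\rho$ and $\Lambda(U)=\rho^{-1}y^{-\alpha}$.

For $|z|\le\frac12$ we have $(1-z)^{-1}-1\le z+2z^2$. By (3.6), the noise therefore contributes to $\mathcal L\Phi$ at most
$$
\rho^{-1}\int(z+2z^2)\,d\nu\le19\rho^{-3}\int|H|^2d\nu\le19C_1M^{-2}\Lambda .
$$
Since $(1+z')^{-1}-1\le-z'/2$, the feedback contributes at most
$$
-\tfrac12\rho^{-1}(2y)^{-\alpha}\langle U,\Gamma U\rangle\le-c_1|U|^2\Lambda,
$$
where $8c_1$ is the least eigenvalue of $\Gamma$.

Now fix $M\ge6C_1$ with $19C_1M^{-2}\le c_1/4$. If $|U|^2<\frac12$, then $\rho>\frac12$ and $y\ge x/4$, so $\Lambda\le32x^{-\alpha}$. Hence
$$
\mathcal L\Phi\le c_1\big(\tfrac14-|U|^2\big)\Lambda\le-\tfrac14c_1\Lambda+16c_1x^{-\alpha}.
$$
The function $\Phi$ is bounded along the process and satisfies $\Phi\ge\Phi(0)$. Dynkin's formula thus gives
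$$
\mathbb E\int_0^1\Lambda(U_s)\,ds\le64x^{-\alpha}.\tag{3.7}
$$

**Step 4: the cost in total variation.** Since $B\rho=M\omega(y)y$, we have $|\zeta_U|\lesssim\omega(r)r$ and $|\partial_r\zeta_U|\lesssim\omega(r)$. Moreover, $\zeta_U$ vanishes for $r\le y/2$, for $r\le y_0/4$ and for $r\ge2$.

By (3.3), if $c$ is small, then $\phi(r)=r+\zeta_U(r,v)$ is an increasing bi-Lipschitz bijection of $(y_0/4,\infty)$ for each $v$. On this region it maps $\nu$ to $(1+k_U)\nu$, where
$$
1+k_U(\phi(r),v)=\frac{(\phi(r)/r)^{1+\alpha}}{\phi'(r)},\qquad|k_U(\phi(r),v)|\lesssim\omega(r),\qquad|k_U|\le\tfrac12 .
$$
Using $2\beta<\alpha$ and $\omega(y)^2=\epsilon^2\rho^{-2\gamma_0/(1-\gamma_0)}\le\epsilon^2/\rho$, we obtain
$$
\int k_U^2\,d\nu\lesssim\int_{y/2}^\infty\omega(r)^2r^{-1-\alpha}dr\lesssim\omega(y)^2y^{-\alpha}\le\epsilon^2\Lambda(U).\tag{3.8}
$$

Let $N^>$ be the restriction of $N$ to $\{r>y_0/4\}$. Let $N'$ be obtained from $N^>$ by moving each atom $(s,r,v)$ to $(s,r+\zeta_{U_{s-}}(r,v),v)$. Then $N'$ has compensator $(1+k_s)\,ds\,d\nu$, where $k_s=k_{U_{s-}}$. Define
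$$
\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(-\int\log(1+k_s)\,dN'+\int_0^1\!\!\int k_s\,d\nu\,ds\Big).
$$
This is a probability density, because $|k_s|\le\frac12$ and $\nu(r>y_0/4)<\infty$. By Girsanov's theorem, $N'$ has compensator $ds\,d\nu$ under $\mathbb Q$, so it is Poisson with that intensity [8, Thms III.3.17 and II.4.8].

By Pinsker's inequality, (3.8) and (3.7),
$$
2\,d_{\rm TV}(N',N^>)^2\le\mathbb E\log\frac{d\mathbb P}{d\mathbb Q}
=\mathbb E\int_0^1\!\!\int\big((1+k_s)\log(1+k_s)-k_s\big)d\nu\,ds
\le\mathbb E\int_0^1\!\!\int k_s^2\,d\nu\,ds\lesssim\epsilon^2x^{-\alpha}.
$$
Finally, $Y'$ and $Z$ are obtained by adding the jumps in $N'$ and in $N^>$, respectively, to one Lévy process independent of $(N',N^>)$. Hence $d_{\rm TV}(Y',Z)\le d_{\rm TV}(N',N^>)$. ∎

**Corollary 3.3.** *If $\varepsilon$ is a gauge with $\varepsilon(1)\le1$ and $Y$ is an $\varepsilon$-perturbation of $Z$, then $\mathcal W_q(Y,Z)\lesssim I_q(\varepsilon)$.*

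*Proof.* Doob's inequality gives
$$
\mathbb E\|Y-Z\|\le|m|+2\Big(\int\xi^2d\nu\Big)^{1/2}\lesssim\varepsilon(1)\lesssim I_q(\varepsilon).
$$
This settles the case $q=1$. It also shows that $D_\delta\lesssim\varepsilon(1)/\delta$ for $\delta\ge1$.

For $\delta=x^{1+\alpha/2}\le1$, Proposition 3.2 and the trivial bound $D_\delta\le1$ give $D_\delta(Y,Z)\lesssim\min\{1,x^{-\alpha/2}\varepsilon(x)\}$. Now apply Lemma 3.1. ∎

## 4. Upper bounds in the domain of attraction

### 4.1. Normal attraction

**Proposition 4.1.** *Under the hypotheses of Theorem 2.1, $\mathcal W_q(X^t,Z)\lesssim R_p(t)+1_{\{b\ne0\}}A_{\alpha-1}(t)$.*

*Proof.* **Large jumps.** The Lévy measure of $X^t$ is $(1+f_t)\nu+\nu^{\mathrm d}_t$, where $f_t(w)=f(\tau w)$ and $\nu_t^{\mathrm d}$ is the image of $t\nu^{\mathrm d}$ under $w\mapsto w/\tau$. Replace the driftless compound Poisson component of $X^t$ with Lévy measure $\nu_t^{\mathrm d}+(1+f_t)\nu|_{\{r\ge1\}}$ by one with Lévy measure $\nu|_{\{r\ge1\}}$. Call the result $Y$. By (3.1),
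$$
\mathcal W_q(X^t,Y)\lesssim t^{1-q/\alpha}+\tau^p\int_1^{1/\tau}r^{p+q-\alpha-1}dr\lesssim R_p(t).
$$

The process $Y$ has Lévy measure $(1+f_t1_{\{r<1\}})\nu$. Put $m=\gamma_Y-\gamma_Z$. If $p>\alpha-1$, rescaling (2.2) gives
$$
m=\tau^{\alpha-1}b+\int_{r<1}wf_t\,d\nu.\tag{4.1}
$$
If $p<\alpha-1$, we may compensate all jumps of the signed measure $f\nu$. The same rescaling then gives $m=\tau^{\alpha-1}b'-\int_{r\ge1}wf_t\,d\nu$ for a fixed vector $b'$. In that case $|m|\lesssim\tau^p$.

**Small jumps.** If $p<\alpha/2$, let $p_0=p$. Otherwise fix $p_0$ with $\max\{0,p_q,\alpha-1\}<p_0<\alpha/2$. On the unit ball, $|f_t|\le K\tau^pr^{p_0}\le\frac12$ for small $t$.

For each $v$, define an increasing bijection $\phi=\phi(\cdot,v)$ of $(0,1]$ by
$$
\int_{\phi(r)}^1(1+f_t(uv))u^{-1-\alpha}du=\int_r^1u^{-1-\alpha}du .
$$
Then $|\phi^{-\alpha}-r^{-\alpha}|\lesssim\tau^p\phi^{p_0-\alpha}$ and $\phi'=(\phi/r)^{1+\alpha}/(1+f_t(\phi v))$. Hence $\xi=(\phi-r)1_{\{r<1\}}$ satisfies
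$$
|\xi|/r+|\partial_r\xi|\lesssim\tau^pr^{p_0}.
$$
Comparing triplets shows that $Y$ has the law of $Z_s+ms+\int\xi v\,d\widetilde N$.

**Drift.** If $p<\alpha-1$, then
$$
|m(y)|\lesssim\tau^p+\tau^p\int_y^1r^{p-\alpha}dr\lesssim\tau^py^{p+1-\alpha}.
$$
If $p>\alpha-1$, then also $p_0>\alpha-1$. A change of variables gives
$$
\int_y^1\xi(r,v)r^{-1-\alpha}dr=\int_{\phi(y)}^1f_t(uv)u^{-\alpha}du+\int_{\phi(y)}^yu^{-\alpha}du .
$$
The last term is $O(y^{p_0+1-\alpha})$, which tends to $0$ with $y$. Thus $\int\xi v\,d\nu=\int_{r<1}wf_t\,d\nu$. By (4.1), $m(y)=\tau^{\alpha-1}b+\int_{r<y}\xi v\,d\nu$.

In both cases (3.2) holds with
$$
\varepsilon(r)=C\big(\tau^pr^{p_0}+|b|\tau^{\alpha-1}r^{\alpha-1}\big).
$$
This is a gauge uniformly in $t$, since $b\ne0$ implies $0<\alpha-1<\alpha/2$. The functional $I_q$ is subadditive, so Corollary 3.3 and (2.1) give
$$
\mathcal W_q(Y,Z)\lesssim A_p(t)+1_{\{b\ne0\}}A_{\alpha-1}(t).
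$$
Since $A_p\lesssim R_p$, the claim follows. ∎

### 4.2. Non-normal attraction

We use two facts about a function $\ell$ that is slowly varying at $0$ [3, Thms 1.2.1 and 1.5.6].

- *Uniform convergence:* $\ell(tz)/\ell(t)\to1$ locally uniformly in $z>0$.
- *Potter's bound:* for each $\gamma>0$, we have $\ell(tz)/\ell(t)\le2\max\{z,1/z\}^\gamma$ when $t$ and $tz$ are small enough.

**Lemma 4.2.** *Let (G) hold, fix $\gamma>0$ and put $\xi_t(r)=r\,(G(\kappa tr^\alpha)/G(t)-1)$. If $r_0$ is small enough, then for small $t$:*

*(i) $\varepsilon_t$ is non-increasing, and $\varepsilon_t(r)\lesssim\varepsilon_t(x)(x/r)^\gamma$ for $r\le x\le1$;*

*(ii) $|\xi_t(r)|/r+|\xi_t'(r)|\lesssim\varepsilon_t(r)$ for $r\le1$;*

*(iii) $|\xi_t(r)|/r+|\xi_t'(r)|\lesssim L(t)\max\{r,1/r\}^\gamma$ for $r<r_0/\tau$.*

*Proof.* The function $\widetilde G$ has constant sign near $0$, so
$$
\varepsilon_t(x)=L(t)+\int_{x^\alpha}^1\frac{|\widetilde G(tz)|}{G(t)}\frac{dz}z .
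$$
This gives monotonicity.

If $x^\alpha\le\frac12$, restrict the integral to $[x^\alpha,2x^\alpha]$; otherwise keep only the term $L(t)$. By uniform convergence, in both cases $|\widetilde G(tx^\alpha)|/G(t)\lesssim\varepsilon_t(x)$. Potter's bound for $|\widetilde G|$, integrated over $[r^\alpha,x^\alpha]$, now gives (i).

Next,
$$
\xi_t'(r)=\xi_t(r)/r+\alpha\widetilde G(\kappa tr^\alpha)/G(t).
$$
Part (ii) follows from the bound just proved and uniform convergence. Part (iii) follows from Potter's bound for $|\widetilde G|$ and its integral. ∎

**Proposition 4.3.** *Under (G), $\mathcal W_q(X^t,Z)\lesssim I_q(\varepsilon_t)$.*

*Proof.* Write $L=L(t)$. Fix $\gamma\in(0,\gamma_0]$ so small that
$$
\gamma<|1-\alpha|,\qquad \alpha-q(1+\gamma)\ge2\gamma,\qquad\text{and}\quad q(\alpha-1-\gamma)\ge2\gamma\ \text{ if }\alpha>1 .
$$
Decrease $r_0$ as Lemma 4.2 requires, moving the removed mass into $\nu^{\mathrm d}$. Let $r_1=L^{-1/(2\gamma)}$. This is slowly varying in $t$, so $r_1<r_0/\tau$ for small $t$.

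Let $\overline N=\widetilde N$ if $\alpha>1$ and $\overline N=N$ if $\alpha<1$, so that $Z=\int rv\,d\overline N$. In law,
$$
X^t_s=P^t_s+\frac{t\,s}{g(t)}\,b'+\int_0^s\!\!\int_{r<r_0/\tau}(r+\xi_t(r))(1+h(\tau r,v))\,v\,d\overline N .
$$
Here $P^t$ is the rescaling of a driftless compound Poisson process $P$ with Lévy measure $\nu^{\mathrm d}$, and $b'$ is a fixed vector, equal to $0$ if $\alpha<1$.

**Removing the error terms.** Let $Y^\sharp=Z+\int_{r<r_1}\xi_tv\,d\overline N$. The difference $X^t-Y^\sharp$ is a sum of four terms: $P^t$, the drift, an integral over $\{r<r_1\}$, and an integral over $\{r\ge r_1\}$.

The first two have uniform norms with $q$-th moment $O(t^c)$ for some $c>0$.

The integrand of the third is $O(\tau^pr^{1+p}\max\{r,1/r\}^\gamma)$. Apply Doob's inequality if $\alpha>1$, and a first-moment bound if $\alpha<1$. The $q$-th moment is then $O(\tau^{pq}r_1^C)$ for some $C$. Each of these three bounds is $o(L)$.

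The integrand of the fourth is $O(r^{1+\gamma})$. Treating its jumps and its compensator separately bounds its $q$-th moment by a multiple of
$$
r_1^{q(1+\gamma)-\alpha}+1_{\{\alpha>1\}}r_1^{q(1+\gamma-\alpha)}\lesssim L .
$$
Hence $\mathcal W_q(X^t,Y^\sharp)\lesssim L$.

**Large jumps.** With $\theta$ as in Section 3, let
$$
\xi=(1-\theta)\xi_t,\qquad Y=Y^\sharp-\int_{r<r_1}\theta\,\xi_tv\,dN .
$$
The processes $Y^\sharp$ and $Y$ differ only in their compound Poisson parts coming from $\{r\ge\frac12\}$. The Lévy measures of these parts are the images of $\nu|_{\{r\ge1/2\}}$ under $r\mapsto r+\xi_t(r)1_{\{r<r_1\}}$ and $r\mapsto r+\xi(r)$.

On $[\frac12,r_1)$, both displacements divided by $r$, and both their derivatives, are $O(Lr^\gamma)=O(L^{1/2})$. By the density formula in Step 4 of Proposition 3.2, both images of this interval have density $1+O(Lr^\gamma)$ with respect to $\nu$ on the image intervals. The left endpoint moves by $O(L)$, and the region of radii of order $r_1$ carries $q$-th moment $O(r_1^{q-\alpha})$. So (3.1) gives
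$$
\mathcal W_q(Y^\sharp,Y)\lesssim L\int_{1/2}^\infty r^{q+\gamma-\alpha-1}dr+L+r_1^{q-\alpha}\lesssim L .
$$

**Small jumps and drift.** We have $Y_s=Z_s+ms+\int\xi v\,d\widetilde N$ for a suitable $m$.

If $\alpha>1$, then $m=-\int_{r<r_1}\theta\xi_tv\,d\nu=O(L)$. By monotonicity of $\varepsilon_t$,
$$
|m(y)|\lesssim L+\int_y^1\varepsilon_t(r)r^{-\alpha}dr\lesssim\varepsilon_t(y)y^{1-\alpha}.
$$
If $\alpha<1$, then $m(y)=\int_{r<y}\xi v\,d\nu$. The same bound follows from Lemma 4.2(i), because $\gamma<1-\alpha$.

By Lemma 4.2, $C\varepsilon_t$ is a gauge uniformly in $t$, and $Y$ is a $C\varepsilon_t$-perturbation of $Z$ for a suitable constant $C$. Corollary 3.3 and the inequality $L\lesssim I_q(\varepsilon_t)$ finish the proof. ∎

## 5. Lower bounds in the domain of attraction

### 5.1. A bound for arbitrary Lévy processes

For a Lévy process $Y$ and $n\in\mathbb N$, let
$$
\Delta_n(Y)=\sup_{|u|\le1}\big|\mathbb Ee^{i\langle u,n^{1/\alpha}Y_{1/n}\rangle}-e^{\psi_Z(u)}\big| .
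$$

**Proposition 5.1.** *For $\delta=n^{-1/\alpha-1/2}$, we have $D_\delta(Y,Z)\ge(4e^2)^{-1}\min\{1,\sqrt n\,\Delta_n(Y)\}$.*

*Proof.* Assume $\Delta=\Delta_n(Y)>0$. Choose $|u|\le1$ and a phase $\vartheta$ such that $\varphi(z)=\cos(\langle u,n^{1/\alpha}z\rangle+\vartheta)$ satisfies
$$
\mathbb E\varphi(Y_{1/n})-\mathbb E\varphi(Z_{1/n})=\Delta .
$$
Let $\mu=\min\{1,\sqrt n\Delta\}$ and $\sigma=\mu/(\sqrt n\Delta)\le1$. For a path $w$, set
$$
F(w)=\prod_{k=1}^n\Big(1+\frac{i\sigma}{\sqrt n}\big(\varphi(w_{k/n}-w_{(k-1)/n})-\mathbb E\varphi(Z_{1/n})\big)\Big).
$$
Every product of some of these factors has modulus at most $(1+4/n)^{n/2}\le e^2$. Changing one factor at a time gives
$$
|F(w)-F(w')|\le2e^2\min\{1,\|w-w'\|/\delta\}.
$$
By independence of increments, $\mathbb EF(Z)=1$ and $\mathbb EF(Y)=(1+i\mu/n)^n$. The latter has modulus at least $1$ and argument $n\arctan(\mu/n)\in[\pi\mu/4,\mu]$. Its imaginary part is therefore at least $\mu/2$, so $\mu/2\le2e^2D_\delta(Y,Z)$. ∎

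Put $x_j=2^{-j/\alpha}$. For $q<1$, Lemma 3.1, Proposition 5.1 and the monotonicity of $D_\delta$ give
$$
\mathcal W_q(Y,Z)\gtrsim\sum_{j\ge0}x_j^{q(1+\alpha/2)}\min\{1,x_j^{-\alpha/2}\Delta_{2^j}(Y)\}.\tag{5.1}
$$
For $q=1$, each single term of this sum is a lower bound, because $\mathcal W_1\ge\delta D_\delta$.

Below we use that convergence in law of infinitely divisible vectors implies locally uniform convergence of their exponents. On compact sets, the differences of the characteristic functions and of the exponents are then comparable.

### 5.2. Normal attraction

**Proposition 5.2.** *Suppose $X_t/t^{1/\alpha}\to Z_1$ in law, and that $X$ and $Z$ differ in law. Then $\mathcal W_q(X^t,Z)\gtrsim t^{1-q/\alpha}$.*

*If $\liminf_{r\to\infty}r^{p-\alpha}\Psi(r)>0$ for some $p\in(0,\alpha)$, then $\mathcal W_q(X^t,Z)\gtrsim A_p(t)$. If moreover $p=\alpha-q$ and $q<1$, then $\mathcal W_q(X^t,Z)\gtrsim t^{p/\alpha}\log(1/t)$.*

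*Proof.* We have $n^{1/\alpha}X^t_{1/n}=X_1^{t/n}$, and the exponent of $X^s$ is $\psi_Z(u)+s(\psi_X-\psi_Z)(us^{-1/\alpha})$. Hence, uniformly in $n$,
$$
\Delta_n(X^t)\asymp\frac tn\,\Psi\big((n/t)^{1/\alpha}\big).
$$
Testing with $w\mapsto e^{i\langle u,w_1\rangle}$ for $|u|\le1/\delta$ gives, in the same way,
$$
D_\delta(X^t,Z)\gtrsim t\,\Psi\big(1/(\delta\tau)\big),\qquad\delta\ge1.\tag{5.2}
$$
Choose $r_*$ with $\Psi(r_*)>0$ and take $\delta=1/(r_*\tau)$. Then $\mathcal W_q\ge\delta^qD_\delta\gtrsim t^{1-q/\alpha}$. This is the lower bound of [6].

Under the condition on $\Psi$, we have $\Delta_{2^j}(X^t)\gtrsim\tau^px_j^p$. If $q=1$ or $p\ge\alpha/2$, the term $j=0$ in (5.1) already has order $\tau^p=A_p(t)$. Otherwise the sum is at least of order $I_q(\tau^px^p)$, which is comparable to $A_p(t)$ by (2.1).

Finally, let $p=\alpha-q$ with $q<1$. Lemma 3.1 and (5.2) give, for some $c>0$,
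$$
\mathcal W_q(X^t,Z)\gtrsim\tau^p\int_1^{c/\tau}\delta^{p+q-\alpha-1}d\delta\asymp t^{p/\alpha}\log(1/t).\qquad∎
$$

### 5.3. Non-normal attraction

**Proposition 5.3.** *Under (G), $\mathcal W_q(X^t,Z)\gtrsim I_q(\varepsilon_t)$ and $\mathcal W_q(X_1^t,Z_1)\gtrsim L(t)$.*

*Proof.* Choose $q'\in(\alpha/(2+\alpha),\alpha\wedge1)$, so that $p_{q'}<0$. By Lemma 4.2(i) and (2.1), $I_{q'}(\varepsilon_s)\lesssim L(s)$. Apply Proposition 4.3, with exponent $q'$, to the process $X-P$, which has all moments. Since $P$ jumps on $[0,s]$ with probability $O(s)$, we obtain
$$
\sup_{|u|\le2}\big|\mathbb Ee^{i\langle u,X_1^s\rangle}-e^{\psi_Z(u)}\big|\le CL(s)\quad\text{for small }s.\tag{5.3}
$$

Let $n=2^j$ and $a_j=G(t/n)/G(t)$. Then $n^{1/\alpha}X^t_{1/n}=a_jX_1^{t/n}$ and $\varepsilon_t(x_j)=L(t)+|a_j-1|$. Fix a unit vector $u_0$ with $\operatorname{Re}\psi_Z(u_0)<0$, and recall that $\psi_Z(au_0)=a^\alpha\psi_Z(u_0)$ for $a>0$. If $|a_j-1|\le\frac12$, then (5.3) gives
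$$
\Delta_n(X^t)\ge\big|e^{\psi_Z(a_ju_0)}-e^{\psi_Z(u_0)}\big|-CL(t/n)\ge c|a_j-1|-2C\frac{|\widetilde G(t/n)|}{G(t)} .
$$

Fix an integer $j_0\ge8C/c$. For $j\ge j_0$, restrict the integral
$$
|a_j-1|=\int_{1/n}^1\frac{|\widetilde G(tz)|}{G(t)}\frac{dz}z
$$
to $[2^{-j_0},1]$ or to $[1/n,2^{j_0}/n]$. By uniform convergence, for small $t$ and all $j\ge j_0$,
$$
|a_j-1|\ge\frac{j_0}2\max\Big\{L(t),\frac{|\widetilde G(t/n)|}{G(t)}\Big\}.
$$
Therefore
$$
\Delta_{2^j}(X^t)\gtrsim\varepsilon_t(x_j)\qquad\text{whenever }j\ge j_0\text{ and }|a_j-1|\le\tfrac12.\tag{5.4}
$$

Let $j_1$ be the first $j\ge j_0$ with $2^{j/2}\varepsilon_t(x_j)\ge1$. As $t\downarrow0$, we have $j_1\to\infty$ and
$$
\varepsilon_t(x_{j_1})\lesssim\varepsilon_t(x_{j_1-1})\le2^{-(j_1-1)/2}\to0 .
$$
So (5.4) applies to every $j\in[j_0,j_1]$.

These terms of (5.1) dominate $I_q(\varepsilon_t)$. Indeed, by Lemma 4.2(i), the integral over $[x_{j_1},1]$ is comparable to their sum. The integral over $(0,x_{j_1}]$ is at most a multiple of the last of them. This proves the first claim for $q<1$. For $q=1$ we have $I_1(\varepsilon_t)\asymp L(t)$, and the term $j_0$ suffices.

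For the marginals, take $n=2^{j_0}$ and let $\mathcal B$ be the closed ball of radius $n^{1/\alpha}$. Since $X_1^t\to Z_1$ in law, (5.4) gives
$$
L(t)\lesssim\Delta_n(X^t)\le\sup_{u\in\mathcal B}|\psi_{X^t}(u)-\psi_Z(u)|\lesssim\sup_{u\in\mathcal B}\big|e^{\psi_{X^t}(u)}-e^{\psi_Z(u)}\big|\lesssim\mathcal W_q(X_1^t,Z_1).
$$
The last step uses $|e^{ia}-e^{ia'}|\le2|a-a'|^q$. ∎

## 6. Proofs of the results of Section 2

*Proof of Theorem 2.1.* Part (b) is the combination of Propositions 4.1 and 5.2. Note that $p=\alpha-q$ forces $q<1$, because $p\ne\alpha-1$.

In part (a), we have $p>\alpha-1$. The power of $t$ in $A_p$ is strictly increasing in $p$, and $t^{1-q/\alpha}\le t^{1-1/\alpha}$. Hence $R_p\lesssim A_{\alpha-1}$, and Proposition 4.1 gives the upper bound.

The integral in (2.2) is $o(|u|)$ as $|u|\to\infty$, by dominated convergence. So $\Psi(r)\gtrsim r$ for large $r$. Proposition 5.2, with $\alpha-1$ in place of $p$, gives the lower bound. ∎

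*Proof of Theorem 2.4.* Propositions 4.3 and 5.3 give (2.4) and part (c).

By Lemma 4.2(i), $L(t)\le\varepsilon_t(x)\lesssim L(t)x^{-\gamma}$ for every $\gamma>0$. Also, $p_q<0$ exactly when $q>\alpha/(2+\alpha)$. So (2.1) gives part (a) and the first claim of part (b).

Now assume (2.5) and write $L=L(t)$. For $x^\alpha\ge L^2$, we have $\varepsilon_t(x)\asymp L(1+\log\frac1x)$. For $x^\alpha<L^2$, the minimum in $I_q(\varepsilon_t)$ equals $1$. Hence
$$
I_q(\varepsilon_t)\asymp x_*^{q(1+\alpha/2)}+L\int_{x_*}^1x^{-p_q}\Big(1+\log\frac1x\Big)\frac{dx}x,\qquad\text{where }x_*^{\alpha/2}=L\log\frac1L .
$$
This is of order $L\log^2(1/L)$ if $p_q=0$, and of order $(L\log(1/L))^{q(2+\alpha)/\alpha}$ if $p_q>0$. ∎

## 7. Concluding remarks

The gap left in [6] for Brownian limits has a simpler explanation. Let $X$ have a nonzero Gaussian part $W$ and Blumenthal–Getoor index $\beta\in(1,2)$, and suppose that $\nu_X(|w|>r)\gtrsim r^{-\beta}$ for small $r$. With probability bounded away from zero, $X^t$ then has a jump larger than $t^{1/\beta-1/2}$. Every continuous path is at uniform distance at least half of that jump from $X^t$. So $\mathcal W_q(X^t,W)\gtrsim t^{q(1/\beta-1/2)}$, and the exponent in the upper bound of [6, Thm 2.11(a)] is sharp on path space for $q\le1$.

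We have not treated $q>1$, the exact order at $p=\alpha-1$, or non-normal attraction with $\alpha=1$. Theorem 2.4 uses the differentiability of $G$; without it, [6, Thm 2.5] remains the available bound. Finally, our coupling is explicit at each scale, but the scales are combined by duality. It would be useful to have a single simulable coupling that attains the exact rate.

## Appendix A. Proof of Lemma 3.1

The lower bound on $\mathcal W_q$ follows by applying, under any coupling, the identity
$$
\int_0^\infty\delta^{q-1}\min\{1,a/\delta\}\,d\delta=\frac{a^q}{q(1-q)},\qquad a\ge0 .
$$

For the upper bound, first let $\mu_1,\mu_2$ be the laws of $Y,Z$ restricted to a finite grid, equipped with the maximum norm. By Kantorovich–Rubinstein duality [14, Ch. 5], $\mathcal W_q(\mu_1,\mu_2)$ is the supremum of $\int F\,d(\mu_1-\mu_2)$ over bounded $F$ with $|F(w)-F(w')|\le\|w-w'\|^q$.

For such an $F$ and $n\in\mathbb Z$, let
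$$
F_n(w)=\inf_{w'}\big(F(w')+2^{n(q-1)}\|w-w'\|\big).
$$
Then $F_n$ is $2^{n(q-1)}$-Lipschitz, decreases in $n$, and satisfies $F-2^{nq}\le F_n\le F$. It converges boundedly to $F$ as $n\to-\infty$, and to the constant $\inf F$ as $n\to\infty$.

The difference $F_n-F_{n+1}$ takes values in $[0,2\cdot2^{nq}]$ and is $2\cdot2^{n(q-1)}$-Lipschitz. Its increments are therefore at most $2\cdot2^{nq}\min\{1,\|w-w'\|/2^n\}$. Telescoping gives
$$
\int F\,d(\mu_1-\mu_2)\le2\sum_{n\in\mathbb Z}2^{nq}D_{2^n}(Y,Z)=:S .
$$
Since $D_\delta$ is monotone, $S\lesssim\int_0^\infty\delta^{q-1}D_\delta(Y,Z)\,d\delta$.

It remains to pass from grids to paths. For each $k$, take a coupling on the dyadic grid of mesh $2^{-k}$ with cost at most $S+1/k$. Extend it to a coupling of the paths by regular conditional distributions. These couplings have fixed marginals on Skorokhod space, so a subsequence converges weakly to a coupling of $Y$ and $Z$.

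Lévy processes have no fixed times of discontinuity, so evaluation on a fixed grid is almost surely continuous under the limit. The limit thus has cost at most $S$ on every dyadic grid. By right-continuity and monotone convergence, $\mathcal W_q(Y,Z)\le S$. ∎
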